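\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\hY}{\widehat Y}
\newcommand{\tS}{\widetilde S}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Unobstructed deformations for Calabi-Yau varieties with non-isolated singularities}
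\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a projective local complete intersection with trivial dualizing sheaf, whose singularities are rational outside a finite set. We prove that the deformations of $Y$ are unobstructed if the sheaf $T^1_Y$ is semiample. This extends a theorem of Friedman on isolated Du Bois singularities to singular loci of any dimension. If $Y$ has hypersurface singularities outside a finite set, we use generalised abundance to show that the deformations of $Y$ are unobstructed unless its singular locus contains a rational curve.
\end{abstract}

\maketitle

\section{Introduction}

The deformations of a compact analytic space $Y$ are called \textsl{unobstructed} if its Kuranishi space is smooth. By the Bogomolov-Tian-Todorov theorem, this holds for a compact K\"ahler manifold with trivial canonical bundle. If $Y$ is singular and $\omega_Y\cong\cO_Y$, it is natural to assume that $Y$ is a local complete intersection (lci), so that there are no local obstructions. Unobstructedness was proved by Kawamata, Ran and Tian for ordinary double points, by Namikawa for isolated rational lci singularities in dimension $3$, and by Imagi for isolated weighted homogeneous rational lci singularities; see \cite[\S1]{Fr} for the precise statements. Friedman then proved the following \cite[Theorem 1.6]{Fr}:

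\begin{theorem}\label{Friedman}
Let $Y$ be a compact analytic space of dimension $n\ge3$ with $\omega_Y\cong\cO_Y$. Assume that some resolution of $Y$ satisfies the $\partial\bar\partial$-lemma, that $Y$ has isolated Du Bois lci singularities, and that $H^1(Y;\cO_Y)=0$. Then $Y$ has unobstructed deformations.
\end{theorem}

The later papers \cite{Te} and \cite{Im} also concern isolated singularities. For non-isolated singularities, Friedman and Laza proved unobstructedness in the $1$-Du Bois lci case \cite[Corollary 1.5]{FL}, which excludes all singularities in codimension two. Some restriction is needed: Gross found obstructed Calabi-Yau varieties with canonical hypersurface singularities along a rational curve \cite{Gr}.

\begin{definition}
Let $T^1_Y=\mathit{Ext}^1(\Omega^1_Y,\cO_Y)$. Let $Z$ be $\operatorname{Proj}\operatorname{Sym}T^1_Y$ with its reduced structure, and let $N=\cO_Z(1)$. We say that $T^1_Y$ is \textsl{semiample} if some positive power of $N$ is generated by global sections.
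\end{definition}

For hypersurface singularities, $Z$ is the reduced singular locus and $N=T^1_Y|Z$. We prove two theorems.

\begin{theorem}\label{main}
Let $Y$ be a projective lci variety of dimension $n\ge3$ with $\omega_Y\cong\cO_Y$. Suppose that:
\begin{enumerate}
\item[\rm(i)] Outside a finite set, $Y$ has rational singularities.
\item[\rm(ii)] $T^1_Y$ is semiample.
\end{enumerate}
Then $Y$ has unobstructed deformations.
\end{theorem}

\begin{theorem}\label{norat}
Let $Y$ be a projective lci variety of dimension $n\ge3$ with $\omega_Y\cong\cO_Y$. Suppose that:
\begin{enumerate}
\item[\rm(i)] Outside a finite set, $Y$ has rational hypersurface singularities.
\item[\rm(ii)] $\Sing Y$ contains no rational curve.
\end{enumerate}
Then $Y$ has unobstructed deformations.
\end{theorem}

\begin{remark}
(i) For isolated singularities, hypotheses (i) and (ii) of both theorems are automatic. So each contains the projective case of Theorem~\ref{Friedman}, without the Du Bois condition or the vanishing of $H^1(Y;\cO_Y)$. For the non-projective case see Remark~\ref{isolated}.

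\smallskip\noindent
(ii) The proof of Theorem~\ref{norat} uses generalised abundance (Theorem~\ref{GA}) in dimensions at most $\dim\Sing Y$. This is due to Lazi\'c and Peternell in dimension at most two \cite{LP}. In general we rely on the recent preprint \cite{OA}. Theorem~\ref{main} does not use it.

\smallskip\noindent
(iii) Gross's examples show that (ii) cannot be dropped from either theorem. Nor can Theorem~\ref{main} be extended to all Du Bois lci schemes: a singular $d$-semistable K3 surface has trivial $N$ and is obstructed \cite{Fr83}, and so is its product with an elliptic curve.

\smallskip\noindent
(iv) We do not know whether ``semiample'' can be weakened to ``nef'' in Theorem~\ref{main}, or whether ``hypersurface'' can be omitted from Theorem~\ref{norat}.
\end{remark}

Friedman shows that the dual $H^{n-2}(Y;\Omega^1_Y)$ of the obstruction space is spanned by classes from the constant sheaf, which persist under deformation. This fails when $Y$ is, for example, the product of a nodal K3 surface and an elliptic curve. Our argument has two ingredients instead.
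\begin{enumerate}
\item Given local equations $f_k$ of $Y$, we deform the function $W=\sum p_kf_k$. Deformations of $Y$ correspond to terms of degree at most one in $p$. We also allow terms of higher degree, starting with sections of powers of $N$. These auxiliary terms make the critical locus of $W$ proper over an affine space.
\item We glue the local deformations by induction on the $V$-filtration, instead of the order of the deformation. Each obstruction is then the coboundary of a local period, and it vanishes by the strictness of the Hodge filtration.
\end{enumerate}
Step (1) combines the extended deformations of Barannikov and Kontsevich \cite{BK} with Levine's idea of deforming a pluricanonical section along with the variety \cite{Le}. The $V$-filtration of $W$ is studied in \cite{CDMO}. Our strata $Z_\lambda$ are closely related to the higher multiplier ideals and centers of minimal exponent of Schnell and Yang \cite{SY}.

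Section~\ref{hodge} contains the Hodge theory. Theorem~\ref{main} is proved in Section~\ref{defo} and Theorem~\ref{norat} in Section~\ref{birat}.

\subsection*{Notation and conventions}
We work over $\C$. Throughout, $Y$ is a projective lci variety of dimension $n\ge3$ with rational singularities outside a finite set, and $\omega$ is a generator of $\omega_Y$. Fix an embedding in a projective space $P$, of codimension $c\ge2$, with $H^1(Y;\cO_Y(1))=0$. Let $\bZ=(\operatorname{Spec}\operatorname{Sym}T^1_Y)_{\rm red}$, with zero section $Y$. A \textsl{cone} is a closed $\C^*$-invariant subset of $\bZ$ containing $Y$. We use right $\mathcal D$-modules and Saito's theory of mixed Hodge modules \cite{S1,S2}.

\section{Results from Hodge theory}\label{hodge}

\subsection{Charts and vanishing cycles}
A \textsl{chart} consists of an affine open set $U\subseteq P$, generators $f_1,\dots,f_c$ of the ideal of $Y$ in $U$, and a generator $\tilde\omega$ of $\omega_U$ such that $\tilde\omega/f_1\cdots f_c$ has residue $\omega$. On $X=U\times\A^c$, with coordinates $p_k$ on $\A^c$, put
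$$W=\sum p_kf_k,\qquad \delta=e^W\tilde\omega\wedge dp_1\wedge\dots\wedge dp_c,\qquad \cB=\cO_U[p]\,\delta .$$
The reduced critical locus of $W$ is $\bZ|U$. Write $\partial_k=\partial/\partial p_k$, so that $\partial_k\delta=f_k\delta$. There is an isomorphism
\begin{equation}\label{loccoh}
\cB\Big/\sum\partial_k\cB\;\cong\;\cH:=\cH^c_Y(\omega_P),\qquad p^\alpha\delta\mapsto(-1)^{|\alpha|}\alpha!\,\tilde\omega\Big/\prod f_k^{\alpha_k+1}.
\end{equation}
As $f$ is a regular sequence, an element of $\sum\partial_k\cB$ of degree at most $d$ in $p$ has the form $\sum\partial_kw_k$ with $\deg w_k\le d$.

Near a point of $Y$, two charts are related by $f'=gf$ with $g$ an invertible matrix. The substitution $p={}^tg\,p'$ takes $W$ to $W'$ and is compatible with \eqref{loccoh}. We can choose $g$ so that it also takes $\delta$ to $\delta'$. Indeed, their ratio lies in $1+(f)$, so it is locally a product of units $1+a_kf_k$. The unit $1+af_1$ is the determinant of $\left(\begin{smallmatrix}1&0\\-af_2&1+af_1\end{smallmatrix}\right)$, which fixes $f$, and similarly for the other indices. A substitution taking $\delta$ to $\delta'$ is called a \textsl{change of chart}.

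We recall the following facts from \cite[\S3]{CDMO} and \cite[\S2]{S3}. The module $\cB$ is the direct image of $\omega_U$ under the graph embedding of $f$. Let $V^\lambda\cB$ be its Kashiwara-Malgrange filtration, with $V^\lambda$ denoting the $V^{\lambda+c}$ of \cite{CDMO}. Fix $\varepsilon>0$, the reciprocal of an integer, such that all jumps lie in $\varepsilon\mathbb Z$. All indices below lie in $\varepsilon\mathbb Z$.

\smallskip\noindent
(V1) We have $p_kV^\lambda\subseteq V^{\lambda-1}$ and $\partial_kV^\lambda\subseteq V^{\lambda+1}$, and $\sum\partial_kp_k+\lambda$ is nilpotent on $\Phi^\lambda:=\gr_V^\lambda\cB$. Moreover $V^{\lambda+1}=\sum\partial_kV^\lambda$ for $\lambda\gg0$. Hence $V^{>0}\cB\subseteq\sum\partial_k\cB$.

\smallskip\noindent
(V2) The $\mathcal D_X$-module $\Phi=\bigoplus_\lambda\Phi^\lambda$ underlies the mixed Hodge module of vanishing cycles of $W$, supported on $\bZ$. Put
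$$F_\nu\Phi=\bigoplus_{d\ge0}\{\text{classes in $\Phi^{\nu-d}$ of elements of $V^{\nu-d}\cB$ of degree at most $d$ in $p$}\}.$$
On the summand $\bigoplus_{\lambda\in\nu+\mathbb Z}\Phi^\lambda$, the filtration $F_{\nu+\bullet}$ is the Hodge filtration up to a shift. Indeed, by \cite[Theorem 3.3]{CDMO} each homogeneous piece of the microlocal module of $W$ is a copy of $(\cB,V)$ up to a shift, and the graded quotients of the microlocal $V$-filtration are the filtered vanishing cycles.

\smallskip
We call $\lambda$ the \textsl{weight} of $\Phi^\lambda$. Decomposing $\cB/V^\mu\cB$ into generalized eigenspaces of $\sum\partial_kp_k$, for all $\mu$, we attach to $w\in\cB$ its \textsl{components} $w^\lambda\in\Phi^\lambda$. They vanish for $\lambda\ll0$, and their formation commutes with $\cO_U$, $p_k$ and $\partial_k$. We have $w\in V^\mu$ if and only if $w^\lambda=0$ for all $\lambda<\mu$.

\smallskip\noindent
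(V3) Where $Y$ has rational singularities, $\delta^\lambda=0$ for $\lambda<0$ and $p_k\delta^0=0$ for all $k$. This says that the minimal exponent of $Y$ exceeds $c$ \cite[Corollary 1.7]{CDMO}.

\smallskip
An \textsl{admissible module} is a mixed Hodge subquotient $\cM$ of $\Phi$, given in every chart compatibly with all the substitutions $p={}^tg\,p'$. It has the following two properties.

\smallskip\noindent
(V4) A function vanishing on the support of $\cM$ maps $F_\nu\cM$ into $F_{\nu-1}\cM$ \cite[3.2.6]{S1}.

\smallskip\noindent
(V5) For $\lambda>0$, the Koszul complex of the $\partial_k$
$$0\to F_{\nu-c}\cM^{\lambda-c}\to\dots\to(F_{\nu-1}\cM^{\lambda-1})^{\oplus c}\to F_\nu\cM^\lambda\to0$$
is exact. This is the filtered acyclicity theorem of Chen and Dirks \cite{CD}, applied to the $V$-filtration of $\cM$ along $p=0$, which is given by the weights.

\subsection{Direct images}
Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be homogeneous functions of positive degrees $m_a$ on a cone $\bS$. We call $\sigma$ \textsl{finite} if the $\sigma_a$ have no common zero on $\bS-Y$. Then $\bS\to P\times\A^r$ is a finite map. Introduce variables $x_a$ of weights $m_a$.

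Let $\cM$ be an admissible module supported on $\bS$, and put $F_\nu\cM[x]=\bigoplus_\alpha x^\alpha F_{\nu-|\alpha|}\cM$. In a chart, extend the $\sigma_a$ to homogeneous functions on $X$. By (V4), the submodule $\cM[x]e^{x\cdot\sigma}$ of $\cM[[x]]$, with its grading and filtration, does not depend on the extensions. Define
$$\sigma_+\cM=\cM[x]e^{x\cdot\sigma}\Big/\sum\partial_k\big(\cM[x]e^{x\cdot\sigma}\big).$$

\begin{proposition}\label{direct}
Let $\sigma$ be finite, let $\cT=\sigma_+\cM$, and let $\lambda>0$.
\begin{enumerate}
\item[\rm(i)] The local sheaves $\cT$ glue to a graded and filtered quasi-coherent sheaf on $P$, on which $x_a$ and $\partial/\partial x_a$ act. The functor $\cM\mapsto F_\nu\sigma_+\cM$ is exact.
\item[\rm(ii)] In a chart, every section of $F_\nu\cT^\lambda$ is represented by some $\zeta e^{x\cdot\sigma}$ with $\zeta\in F_\nu\cM[x]^\lambda$ and $\zeta|_{x=0}=0$. If such an element represents zero, it equals $\sum\partial_k(w_ke^{x\cdot\sigma})$ with $w_k\in F_{\nu-1}\cM[x]^{\lambda-1}$ and $w_k|_{x=0}=0$.
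\item[\rm(iii)] If $F_{\lambda-1}\cM=0$, then $F_\lambda\cT=F_\lambda\cM$ and $F_{\lambda+1}\cT^\lambda=\bigoplus_ax_aF_\lambda\cM^{\lambda-m_a}$.
\item[\rm(iv)] The map $H^1(P;F_\nu\cT)\to H^1(P;\cT)$ is injective for all $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Koszul complex of the $\partial_k$ on $\cM[x]e^{x\cdot\sigma}$ computes the filtered direct image of $\cM$ under $X\to U\times\A^r$. Here $\partial/\partial x_a$ acts as a coordinate on $\A^r$, and $x_a$ acts, up to sign, as the corresponding vector field. The map is finite on the support of $\cM$. By Saito's direct image theorem, the complex is a filtered resolution of a mixed Hodge module, which depends only on $\sigma|\bS$ and is exact in $\cM$.

Changes of chart induce isomorphisms of these mixed Hodge modules. For the cocycle condition, we must check that a matrix $g$ with $gf=f$ acts trivially. Such a $g$ is the identity along $Y$, so the matrices $g_s=1+s(g-1)$ are invertible along $Y$, and they fix $f$. Their action on a given section is polynomial in $s$. Its derivative in $s$ is the Lie derivative of a top form along a vector field $\sum v_k\partial_k$, and so lies in the image of the $\partial_k$. Hence the action on $\cT$ is constant in $s$. Since mixed Hodge modules glue in the Zariski topology, $\cT$ underlies a mixed Hodge module on $P\times\A^r$.

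\smallskip\noindent
(ii), (iii) In the resolution of $F_\nu\cT^\lambda$, the elements vanishing at $x=0$ form a subcomplex. The quotient is exact by (V5), so the subcomplex is also a resolution. This is (ii). If $F_{\lambda-1}\cM=0$, then the resolution of $F_\lambda\cT$ and the smaller resolution of $F_{\lambda+1}\cT^\lambda$ each have only one term. This gives (iii).

\smallskip\noindent
(iv) We work on $P\times\A^r$, with the Euler sequence $0\to\cO\to\mathcal A\to T_P\to0$, where $\mathcal A$ is a sum of copies of $\cO(1)$. We first show that
\begin{equation}\label{van}
H^i(F_\nu\cT(k))=0\qquad\text{for }i>0,\ k>0 .
\end{equation}
Saito's vanishing theorem \cite[2.33]{S2} gives $\mathbb H^i(\gr^F_\nu\DR(\cT)(k))=0$ for $i,k>0$. (Apply it to an extension of $\cT$ to $P\times\mathbb P^r$, twisted by $\cO(k,l)$ with $l\gg0$.) The part of degree $\nu$ of the Koszul complex of $\mathcal A\oplus T_{\A^r}$ acting on $\gr^F\cT(k)$ is an extension of $\gr^F_\nu\DR(\cT)(k)$ by $\gr^F_{\nu-1}\DR(\cT)(k)[1]$. So it has no hypercohomology in positive degrees. Its term in degree $0$ is $\gr^F_\nu\cT(k)$. The other terms are in negative degrees and are sums of sheaves $\gr^F_{\nu'}\cT(k')$ with $\nu'<\nu$ and $k'\ge k$. Thus \eqref{van} follows by induction on $\nu$.

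Now let $D$ be the de Rham complex of $\cT$ relative to $\A^r$, with $F_\nu D^{-j}=F_{\nu-j}\cT\otimes\bigwedge^jT_P$. Let $K$ be the corresponding complex for the Atiyah Lie algebroid $\mathcal A$ of $\cO(1)$, with $F_\nu K^{-j}=F_{\nu-j}\cT\otimes\bigwedge^j\mathcal A$. There is an exact sequence
$$0\to F_{\nu-1}D[1]\to F_\nu K\to F_\nu D\to0,$$
whose connecting maps are cup product with $c_1(\cO(1))$ up to a constant. By the direct image theorem, $\mathbb H^i(F_\nu D)=F_\nu\mathbb H^i(D)$. The connecting maps are morphisms of mixed Hodge modules on $\A^r$, and so are strict. It follows that $\mathbb H^1(F_\nu K)\to\mathbb H^1(K)$ is injective. By \eqref{van}, $H^1(F_\nu\cT)\to\mathbb H^1(F_\nu K)$ is injective. The composition factors through $H^1(\cT)$, which proves (iv).
\end{proof}

\subsection{The strata}
Let $\bZ_\lambda$ be the union of $Y$ and the supports of the $\delta^\mu$ for $\mu\le\lambda$. This is a cone, independent of the charts. Let $Z_\lambda\subseteq Z$ be its projectivization, and let $\Phi_\lambda\subseteq\Phi$ be the admissible module of sections supported on $\bZ_\lambda$. We write $<\!\lambda$ for the index $\lambda-\varepsilon$.

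Fix $\lambda>0$. Put $\overline\Phi=\Phi_\lambda/\Phi_{<\lambda}$, and let $\bar\delta\in\overline\Phi$ be the class of $\delta^\lambda$. For $d>0$, consider the polynomials $b=b_0+\dots+b_d$, with $b_j$ homogeneous of degree $j$ in $p$, such that $b\delta\in V^{\lambda-d}$. Let $\cI_d$ be the sheaf of the restrictions $b_d|\bZ_\lambda$, and let $\cI=\bigoplus_{d>0}\cI_d$.

\begin{lemma}\label{strata}
\begin{enumerate}
\item[\rm(i)] $F_\nu\Phi\subseteq\Phi_\nu$ for all $\nu$. In particular $F_{\lambda-1}\overline\Phi=0$.
\item[\rm(ii)] $\cI$ is an ideal of $\cO_{\bZ_\lambda}$ with zero set $\bZ_{<\lambda}$.
\item[\rm(iii)] The ideal of $\bZ_\lambda$ kills $\bar\delta$, and multiplication by $\bar\delta$ is an isomorphism $\cI_d\to F_\lambda\overline\Phi{}^{\lambda-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the formula $(b\delta)^{\mu-d}=\sum_jb_j\delta^{\mu-d+j}$.

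Let $b\delta\in V^{\lambda-d}$ and let $z\in\bZ_\mu-\bZ_{<\mu}$ with $\mu<\lambda$. Near $z$ the formula reads $0=b_d\delta^\mu$, so $b_d(z)=0$. Thus $\cI$ vanishes on $\bZ_{<\lambda}$. Conversely, if $z\notin\bZ_{<\lambda}$, there is a homogeneous $b$, of some degree $d>0$, with $b(z)\ne0$ and $b\delta^\mu=0$ for all $\mu<\lambda$. Then $b\delta\in V^{\lambda-d}$. This proves (ii).

For the same $b$ we have $b\delta^\lambda\in F_\lambda\Phi_\lambda$. By (V4) and (i), the ideal of $\bZ_\lambda$ kills $\delta^\lambda$ near $z$. Hence it kills $\bar\delta$. The map in (iii) is surjective by the formula. If $b_d\bar\delta=0$, then $b_d$ vanishes on $\bZ_\lambda-\bZ_{<\lambda}$, so the map is injective by (ii).
\end{proof}

We will prove unobstructedness under the following condition, which clearly holds if $T^1_Y$ is semiample:
\begin{itemize}
\item[$(*)$] For every $\lambda>0$, if $N$ is semiample on the subscheme of $Z_\lambda$ defined by $\cI$, then $N$ is semiample on $Z_\lambda$.
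\end{itemize}

\begin{lemma}\label{rho}
Let $\bS\supseteq\bZ_{<\lambda}$ be a cone which carries a finite tuple of functions. Then there are homogeneous functions $\rho_l$ on $\bS$, vanishing on $\bZ_{<\lambda}$, such that $(\sigma,\rho)$ is finite for every tuple $\sigma$ on $\bS$ which is finite on $\bZ_{<\lambda}$.
\end{lemma}

\begin{proof}
The map $\bS\to\operatorname{Spec}H^0(\bS;\cO_{\bS})$ is proper, and $Y$ is the fiber over the vertex. Let the $\rho_l$ generate the ideal of the image of $\bZ_{<\lambda}$. A common zero of the $\rho_l$ lies in a fiber which meets $\bZ_{<\lambda}$, and $\sigma$ is constant on that fiber.
\end{proof}

\subsection{The cohomology of the structure sheaf}

\begin{lemma}\label{cohO}
Let $\pi\colon\hY\to Y$ be a resolution.
\begin{enumerate}
\item[\rm(i)] $H^i(Y;\cO_Y)\to H^i(\hY;\cO_{\hY})$ is bijective for $i\le n-2$ and injective for $i=n-1$.
\item[\rm(ii)] Let $\mathcal Y$ be a deformation of $Y$ over an Artin local ring $A$. Then the modules $H^i(\mathcal Y;\cO_{\mathcal Y})$ are free and commute with base change, $H^i(Y;A)\to H^i(\mathcal Y;\cO_{\mathcal Y})$ is surjective for $i\le n-1$, and $\omega$ lifts to a generator of $\omega_{\mathcal Y/A}$.
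\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $R\pi_*\omega_{\hY}=\pi_*\omega_{\hY}$ has finite colength in $\omega_Y$, so (i) follows by duality. The map in (i) factors through $\mathbb H^i(Y;\underline\Omega^0_Y)$, onto which $H^i(Y;\C)$ surjects. Hence $H^i(Y;\C)\to H^i(Y;\cO_Y)$ is surjective for $i\le n-1$. Therefore $H^i(\mathcal Y;\cO_{\mathcal Y})\to H^i(Y;\cO_Y)$ is surjective for all $i$, the case $i=n$ being automatic. Now (ii) follows from cohomology and base change, Nakayama's lemma and duality.
\end{proof}

\section{Results from deformation theory}\label{defo}

The goal of this section is the following result, which implies Theorem~\ref{main}.

\begin{theorem}\label{star}
If $(*)$ holds, then $Y$ has unobstructed deformations.
\end{theorem}

\subsection{Phases and periods}
Let $x_1,\dots,x_r$ be variables of positive integral weights $m_a$, and give each $p_k$ the weight $-1$. We work in a chart, or in its local ring at a point of $Y$. Consider power series $\eta\in\cO_U[p][[x]]$ all of whose monomials have nonnegative weight, and write $\eta_j$ for the part of weight $j$. Then
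$$(\eta\delta)^\lambda=\sum_{j\ge0}\eta_j\delta^{\lambda-j}\in\Phi_\lambda[[x]].$$
We say that $\eta$ has \textsl{order} $\ge\lambda$ if $(\eta\delta)^\mu=0$ for all $\mu<\lambda$, and we then call $(\eta\delta)^\lambda$ its \textsl{leading term}. The series of order $\ge\lambda$ form an ideal. Multiplying by a series $\eta'$ multiplies the leading term by $\eta'_0$.

\begin{definition}
A \textsl{phase} is such a series $\gamma$, vanishing at $x=0$, for which $\gamma_j$ has degree at most $j+1$ in $x$ for every $j$. Thus $\gamma_0=x\cdot\sigma$, with $\sigma_a$ homogeneous of degree $m_a$ in $p$. We call $\sigma$ the \textsl{symbol} of $\gamma$.
\end{definition}

Equivalently, the coefficient of $x^\alpha$ has degree at most $m\cdot\alpha-|\alpha|+1$ in $p$. The next two statements follow from the definitions of $F$ and $\cI$, and from (V3).

\smallskip\noindent
(P1) The leading terms of the phases of order $\ge\lambda$ are exactly the elements of $F_{\lambda+1}\Phi[x]^\lambda$ vanishing at $x=0$. For $\lambda>0$, the restrictions to $\bZ_\lambda$ of their symbols are exactly the sections of $\bigoplus_a\cI_{m_a}$.

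\smallskip\noindent
(P2) Where $Y$ has rational singularities, every phase has order $>0$, and every phase with no terms linear in $x$ has order $>1$.

\smallskip
Let $v=\sum v_k\partial_k$, where the $v_k$ are phases, and let $L_v(w)=\sum\partial_k(v_kw)$ be the Lie derivative on $\cB[[x]]$. Then
$$\exp(L_v)(e^\gamma\delta)=e^{\gamma^v}\delta,\qquad \gamma^v=e^v(W+\gamma)-W+\frac{e^v-1}{v}\Big(\sum\partial_kv_k\Big).$$
The series $v(W)$, $v(\gamma)$ and $\partial_kv_k$ are phases, so $\gamma^v$ is a phase. Two phases are \textsl{equivalent} if they are related by a sequence of such transformations and changes of chart. The symbols of equivalent phases agree on $\bZ$.

Write $\gamma\equiv_\lambda\gamma'$ if $\gamma-\gamma'$ has order $\ge\lambda$. This holds if and only if $e^\gamma\delta$ and $e^{\gamma'}\delta$ have the same components of weight $<\lambda$. Since $L_v$ raises weights by at least one, the transformations above preserve the relation $\equiv_\lambda$.

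Let $\lambda>0$ and let $\sigma$ be finite on $\bZ_\lambda$. By Proposition~\ref{direct}(i), there is a strict exact sequence
\begin{equation}\label{seq}
0\to\cT'=\sigma_+\Phi_{<\lambda}\to\cT=\sigma_+\Phi_\lambda\to\overline\cT=\sigma_+\overline\Phi\to0.
\end{equation}
If the symbol of $\gamma$ restricts to $\sigma$, then $(e^\gamma\delta)^\lambda\in\Phi_\lambda[x]e^{x\cdot\sigma}$. Its class $\Pi(\gamma)\in\cT^\lambda$ is the \textsl{period} of $\gamma$.

\begin{lemma}\label{period}
Let $\gamma$ be as above. Let $\eta$ range over the phases of order $\ge\lambda$ whose symbols vanish on $\bZ_\lambda$.
\begin{enumerate}
\item[\rm(i)] Equivalent phases have the same period.
\item[\rm(ii)] The differences $\Pi(\gamma+\eta)-\Pi(\gamma)$ are exactly the sections of $F_{\lambda+1}\cT'^{\,\lambda}$.
\item[\rm(iii)] If $\Pi(\gamma+\eta)=\Pi(\gamma)$, then $\gamma+\eta\equiv_{\lambda+\varepsilon}\gamma^v$ for some $v$.
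\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only finitely many of the terms $L_v^i(e^\gamma\delta)$, $i\ge1$, have a component of weight $\lambda$. Each such component lies in $\sum\partial_k(\Phi_\lambda[x]e^{x\cdot\sigma})$.

\smallskip\noindent
(ii) Let $G$ be the set of elements of $F_{\lambda+1}\Phi_{<\lambda}[x]^\lambda$ vanishing at $x=0$. By (P1) and Lemma~\ref{strata}(iii), $G$ is the set of leading terms of the phases $\eta$. By (V4), multiplication by $\eta_0$ preserves $G$ and is locally nilpotent on it. The difference of periods is the class of $\zeta e^{\gamma_0}$, where
$$\zeta=\big((e^\eta-1)\delta\big)^\lambda=\frac{e^{\eta_0}-1}{\eta_0}\,(\eta\delta)^\lambda\in G.$$
Conversely, by Proposition~\ref{direct}(ii), a section of $F_{\lambda+1}\cT'^{\,\lambda}$ is the class of $\zeta e^{\gamma_0}$ for some $\zeta\in G$. Choose a phase $\eta'$ with leading term $\zeta$. The leading term of $\log(1+\eta')$ also lies in $G$, so it is the leading term of a phase $\eta$. Then $e^\eta-1-\eta'$ has order $>\lambda$, as required.

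\smallskip\noindent
(iii) By Proposition~\ref{direct}(ii), $\zeta e^{\gamma_0}=\sum\partial_k(w_ke^{\gamma_0})$, with $w_k\in F_\lambda\Phi[x]^{\lambda-1}$ vanishing at $x=0$. By (P1), $w_k$ is the leading term of a phase $v_k$ of order $\ge\lambda-1$. Then $L_v(e^\gamma\delta)$ has no component of weight $<\lambda$, and its component of weight $\lambda$ is $\zeta e^{\gamma_0}$. The higher powers of $L_v$ contribute only in weights $\ge\lambda+1$. So $e^{\gamma^v}\delta$ and $e^{\gamma+\eta}\delta$ agree in weights $\le\lambda$.
\end{proof}

\subsection{The inductive step}
Cover $Y$ by finitely many charts $U_i$, such that each non-rational point of $Y$ lies in only one of them.

\begin{definition}
A \textsl{system of level} $\lambda>0$ consists of weighted variables $x$ and phases $\gamma_i$ on $U_i$, with the following two properties.
\begin{enumerate}
\item[(a)] At each point of $Y\cap U_i\cap U_j$, we have $\gamma_j\equiv_\lambda\gamma_i'$ for some phase $\gamma_i'$ equivalent to $\gamma_i$.
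\item[(b)] The symbols, which by (a) and (P1) agree on $\bZ_{<\lambda}$, are finite on $\bZ_{<\lambda}$.
\end{enumerate}
\end{definition}

Property (a) is preserved if we add phases of order $\ge\lambda$, possibly involving new variables, or restrict the variables to a graded linear subspace.

A system of level $\varepsilon$ exists. Indeed, by (V3), $Z_0$ lies over a finite subset of $Y$. So $N$ is ample on $Z_0$, and $\bZ_0$ carries a finite $\sigma$. Let $\gamma_i=x\cdot\sigma_i$, for any homogeneous extensions $\sigma_i$ of $\sigma$. Then (a) holds by (P2).

\begin{proposition}\label{step}
Assume $(*)$. A system of level $\lambda$ can be made into a system of level $\lambda+\varepsilon$ by introducing new variables and adding phases of order $\ge\lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: we make the symbols agree on $\bZ_\lambda$.} By (a) and (P1), the restrictions of the symbols to $\bZ_\lambda$ agree modulo $\cI$. By (b) and $(*)$, there is a finite tuple $h$ on $\bZ_\lambda$. By Lemma~\ref{strata}(iii), $b\mapsto b\bar\delta e^{x\cdot h}$ is a well-defined map $\cO_{\bZ_\lambda}\to h_+\overline\Phi$, where $x$ temporarily denotes the variables belonging to $h$. By Proposition~\ref{direct}(iii), it identifies $\cI_d$ with $F_\lambda(h_+\overline\Phi)^{\lambda-d}$. By Proposition~\ref{direct}(iv), $H^1(\cI_d)\to H^1(\cO_{\bZ_\lambda})$ is therefore injective. So the differences of the symbols form a coboundary in $\cI$. After adding phases of order $\ge\lambda$, the symbols define a global tuple $\sigma$ on $\bZ_\lambda$.

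\smallskip\noindent
\emph{Step 2: we add variables.} Choose functions $\rho_l$ on $\bZ_\lambda$ as in Lemma~\ref{rho}, and let $J$ be the ideal of $\bZ_\lambda$ in a chart. By Lemma~\ref{strata}(iii), $J\delta^\lambda$ is supported on $\bZ_{<\lambda}$. Replace each $\rho_l$, and its chosen local extensions, by a high power. Then $\rho_l\in H^0(\cI)$, and the local sections $\rho_l\delta^\lambda$ of $\Phi_\lambda$ are killed by $J$ and correspond under changes of chart.

Let $d_0$ bound the degrees of the $\sigma_a$ and $\rho_l$. Let $\theta_1,\theta_2,\dots$ be a homogeneous basis of the finite-dimensional space $E=\bigoplus_{d\le d_0}H^0(\cI_d)$, and introduce variables $y_b$ of weights $\deg\theta_b$. By (P1), we can add to each $\gamma_i$ a phase of order $\ge\lambda$ whose part of weight $0$ restricts to $y\cdot\theta$. The new symbol $(\sigma,\theta)$ is finite on $\bZ_\lambda$, so we have the sequence \eqref{seq} for it. Let $\beta\colon H^0(\overline\cT)\to H^1(\cT')$ be the connecting map. It commutes with $x_a$, $y_b$ and $\partial/\partial y_b$.

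The periods $\Pi_i=\Pi(\gamma_i)$ all lift the global section $\overline\Pi=\bar\delta e^{x\cdot\sigma+y\cdot\theta}$ of $\overline\cT$. By (a) and Lemma~\ref{period}, $\Pi_j-\Pi_i\in F_{\lambda+1}\cT'^{\,\lambda}$. Let $\kappa=\beta(\overline\Pi)\in H^1(\cT')$ be the class of this cocycle.

\smallskip\noindent
\emph{Step 3: we make $\kappa$ vanish.} The cocycle $\Pi_j-\Pi_i$ is a coboundary in $\cT$. By Proposition~\ref{direct}(iv), it is a coboundary in $F_{\lambda+1}\cT^\lambda$. Hence $\kappa=\beta(\bar\zeta)$ for some $\bar\zeta\in H^0(F_{\lambda+1}\overline\cT{}^\lambda)$. By Proposition~\ref{direct}(iii) and Lemma~\ref{strata}(iii),
$$\bar\zeta=\sum_b\ell_b(x,y)\,\theta_b\,\bar\delta e^{x\cdot\sigma+y\cdot\theta}=\xi\,\overline\Pi,\qquad\text{where }\xi=\sum_b\ell_b(x,y)\frac{\partial}{\partial y_b},$$
for linear forms $\ell_b$ of the same weight as $y_b$. Applying $\beta$ gives $\kappa=\xi\kappa$.

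Since $\theta$ vanishes on $\bZ_{<\lambda}$, we have $\cT'=\cT'_0[y]$, where $\cT_0'=\sigma_+\Phi_{<\lambda}$ is formed with the variables $x$ alone. So $\kappa\in H^1(\cT'_0)\otimes_{\C[x]}\C[x,y]$. View $(x,y)$ as coordinates on $\C^r\oplus E$, and view the linear vector field $\xi$ as a graded endomorphism of this space, with image in $E$. Its generalized kernel $K$ surjects onto $\C^r$, because the other generalized eigenspaces lie in $E$. On $H^1(\cT'_0)\otimes_{\C[x]}\C[K]$ the operator $\xi$ is locally nilpotent, and it fixes $\kappa|K$. Thus $\kappa|K=0$.

The derivative of $\overline\Pi$ in the direction $\rho_l\in E$ is $\rho_l\bar\delta e^{x\cdot\sigma+y\cdot\theta}$. By Step 2 it lifts to a global section of $\cT$, so $\beta$ kills it. Thus $\kappa$ is constant in the directions $\rho_l$, and it vanishes on $K'=K+\sum\C\rho_l$.

Restrict all the phases to $K'$, using homogeneous coordinates on $K'$ which include $x$. The resulting phases differ from the original ones by phases of order $\ge\lambda$. The span of their symbol contains the $\rho_l$, and it contains functions congruent to the $\sigma_a$ modulo $\cI$. So the symbol is finite on $\bZ_\lambda$ by Lemma~\ref{rho}. For this system, $\kappa=0$.

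\smallskip\noindent
\emph{Step 4: we make the periods agree.} By Proposition~\ref{direct}(iv) for $\cT'$, we can write $\Pi_j-\Pi_i=\zeta_i-\zeta_j$ with $\zeta_i\in F_{\lambda+1}\cT'^{\,\lambda}(U_i)$. By Lemma~\ref{period}(ii), we can add phases of order $\ge\lambda$ which change $\Pi_i$ by $\zeta_i$ and do not change the symbol on $\bZ_\lambda$. The periods now agree on overlaps. By Lemma~\ref{period}(iii), the system has level $\lambda+\varepsilon$.
\end{proof}

\subsection{Embedded deformations}

\begin{proposition}\label{hilb}
If $(*)$ holds, then the Hilbert scheme of $P$ is smooth at $Y$.
\end{proposition}

\begin{proof}
Choose a basis of its tangent space, with dual coordinates $u_l$. By Lemma~\ref{cohO}, $\omega$ extends to the corresponding first order deformations. On $U_i$, the $l$th deformation is defined by equations $f_k+u_lb_k$, and its volume form is the residue of $(1+u_la)\tilde\omega/\prod(f_k+u_lb_k)$, for some functions $a$ and $b_k$. Put $\tau_{il}=a+\sum b_kp_k$. By \eqref{loccoh}, the classes of the $\tau_{il}\delta$ in $\cH$ agree on overlaps.

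By Proposition~\ref{step}, there is a system $(\gamma_i)$ of level $1+\varepsilon$. Give each $u_l$ weight one, and add the phase $\sum_lu_l\tau_{il}$ to $\gamma_i$. We claim that the level is still $1+\varepsilon$. On an overlap, after a change of chart, $(\tau_{jl}-\tau_{il})\delta=\sum\partial_kw_k$ with $\deg w_k\le1$. By (V3), $w_k\in V^{>-1}$, so $u_l(\tau_{jl}-\tau_{il})$ has order $>1$. Also $(\gamma+u\cdot\tau)^v-\gamma^v-u\cdot\tau$ is a phase with no linear terms, so it has order $>1$ by (P2). This proves the claim.

Fix $q\ge1$ and let $A=\C[u]/(u)^{q+1}$. Apply Proposition~\ref{step} until the level exceeds $q$, and then set all variables except $u$ equal to zero. We have added only phases of order $>1$. By (V1), the classes in $\cH$ of the terms linear in $u$ are unchanged.

A phase in variables of weight one has degree at most one in $p$. So now $\gamma_i=a_i(u)+\sum_kb_{ik}(u)p_k$, and the class of $e^{\gamma_i}\delta$ in $\cH\otimes A$ is
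$$e^{a_i(u)}\,\tilde\omega\Big/\prod_k\big(f_k+b_{ik}(u)\big).$$
Equivalent phases give the same class. If $\gamma\equiv_\lambda\gamma'$ with $\lambda>q$, then the coefficient of $u^\alpha$ in $(e^\gamma-e^{\gamma'})\delta$ lies in $V^{>0}$ for $|\alpha|\le q$, and so vanishes in $\cH$. Hence these classes agree on overlaps. So do their annihilators, which are the ideals generated by the regular sequences $f_k+b_{ik}(u)$.

We obtain a flat embedded deformation over $A$ with bijective Kodaira-Spencer map. As $q$ is arbitrary, the Hilbert scheme is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{star}}
It suffices to extend every $\alpha\in\mathbb T^1_Y$ to a deformation over $A=\C[t]/(t^{q+1})$, for every $q$. Let $\ell\in H^1(Y;\Omega^1_Y)$ be the class of $\cO_Y(1)$. By the Euler sequence, the embedded first order deformations form the kernel of the map $\mathbb T^1_Y\to H^2(Y;\cO_Y)$ given by $\ell$. So we are done if $H^2(Y;\cO_Y)=0$. In general we use Hitchin's deformations of Poisson varieties \cite{Hi}, following Fiorenza and Manetti \cite[\S5]{FM}.

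By \cite{Pa}, $j$-forms on the smooth locus of a normal variety extend to a resolution if the non-rational locus has codimension at least $j+2$. So on $Y_{\rm reg}$ the forms of degree at most $n-2$ extend to $\hY$, and are closed. Hence $\Lambda\mapsto\Lambda\lrcorner\,\omega$ identifies $\operatorname{Hom}(\Omega^2_Y,\cO_Y)$ with $H^0(\hY;\Omega^{n-2}_{\hY})$, which has dimension $h^{n-2}(\cO_Y)$ by Lemma~\ref{cohO}. Since $\Lambda\lrcorner\,\omega$ and $\Lambda^2\lrcorner\,\omega$ are closed, Cartan's formula gives $[\Lambda,\Lambda]=0$.

The class $\Lambda\lrcorner\,\ell\in H^1(Y;T^0_Y)$ maps to a fixed nonzero multiple of $\ell^2\cup(\Lambda\lrcorner\,\omega)$ in $H^2(Y;\cO_Y)\cong H^2(\hY;\omega_{\hY})$. The map $\ell^2\colon H^{n-2,0}(\hY)\to H^{n,2}(\hY)$ is injective, since $\int\ell^2\varphi\bar\varphi\ne0$ for $\varphi\neq0$. It is bijective because the dimensions agree. Thus $\alpha=\alpha'+\Lambda\lrcorner\,\ell$ for some $\Lambda$, with $\alpha'$ embedded.

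By Proposition~\ref{hilb}, $\alpha'$ is the Kodaira-Spencer class of a projective family $\mathcal Y\to C$ over a smooth pointed curve. Shrink $C$. By Lemma~\ref{cohO} and the openness of rational singularities in families, all fibers $Y_t$ satisfy our standing assumptions, and $h^{n-2}(\cO_{Y_t})$ is constant. So the direct image of $\mathit{Hom}(\Omega^2_{\mathcal Y/C},\cO_{\mathcal Y})$ is locally free of this rank. Its central fiber injects into $\operatorname{Hom}(\Omega^2_Y,\cO_Y)$, and hence equals it. Therefore $\Lambda$ extends to a relative bivector on $\mathcal Y$, which is Poisson because it is so on each fiber.

Let $\mathcal Y_A$ be the restriction of $\mathcal Y$ to $\operatorname{Spec}A$. Let $\Omega^{[\bullet]}$ be the direct image of the relative holomorphic de Rham complex of its smooth locus. Choose a finite Stein cover which trivializes $\cO_Y(1)$ and represents all of $H^2(Y;\C)$. Let $\mathfrak k\supseteq\mathfrak k^+$ be the Thom-Whitney totalizations of the \v Cech complexes of $\Omega^{[\bullet]}[1]\supseteq\Omega^{[\ge1]}[1]$, with the Koszul bracket of $\Lambda$.

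By \cite[\S4]{FM}, the differential graded Lie algebra $\mathfrak k$ is homotopy abelian. By Lemma~\ref{cohO}, the map $H^1(\mathfrak k)\to H^1(\mathfrak k/\mathfrak k^+)=H^2(\cO_{\mathcal Y_A})$ is surjective. So $H^2(\mathfrak k^+)\to H^2(\mathfrak k)$ is injective, and $\mathfrak k^+$ is unobstructed. The logarithmic derivatives of the transition functions of $\cO_Y(1)$ therefore extend to a Maurer-Cartan element of $\mathfrak k^+$ over $\C[s]/(s^{q+1})$.

Projection to $\Omega^{[1]}$ followed by contraction with $\Lambda$ is a Lie morphism to the $A$-linear derivations of $\cO_{\mathcal Y_A}$. We obtain a deformation of $\mathcal Y_A$ over $A[s]/(s^{q+1})$, whose class in the direction $s$ is $\Lambda\lrcorner\,\ell$. Setting $s=t$ gives a deformation of $Y$ with class $\alpha$. \qed

\begin{remark}\label{isolated}
For isolated lci singularities, projectivity can be replaced by the $\partial\bar\partial$-lemma on a good resolution, by a small change in the argument of \cite{Fr}. Let $\Sigma=\Sing Y$ and let $E$ be the exceptional divisor. As $Y$ is Cohen-Macaulay, $R^i\pi_*\cO_{\hY}(-E)=0$ for $0<i<n-1$. Combine this with \cite[Lemma 2.3(ii)]{Fr}, whose proof uses only the lci hypothesis. We find that $\mathbb H^{n-1}(I_\Sigma\to\Omega^1_Y)$ and the $H^i(I_\Sigma)$, $i\le n-1$, inject into the corresponding groups for $\Omega^\bullet_{\hY}(\log E)(-E)$.

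By $E_1$ degeneration, the cohomology of the constant sheaf then surjects onto $\mathbb H^{n-1}(\cO_Y\to\Omega^1_Y)$ and onto $H^i(\cO_Y)$ for $i\le n-1$. In particular Lemma~\ref{cohO}(ii) holds. So the kernel of $H^{n-1}(Y;A)\to H^{n-1}(\cO_{\mathcal Y})$ commutes with base change, and it surjects onto $H^{n-2}(\Omega^1_Y)$. Hence $H^{n-2}(\Omega^1_{\mathcal Y/A})\to H^{n-2}(\Omega^1_Y)$ is surjective, and $T^1$ lifting applies as in \cite[\S3.2]{Fr}.
\end{remark}

\section{Results from birational geometry}\label{birat}

We use generalised abundance in the following form \cite{LP,OA}:

\begin{theorem}\label{GA}
Let $S$ be a projective klt variety with $K_S$ pseudo-effective, and let $M$ be a nef $\Q$-Cartier divisor. If $K_S+M$ is nef, then it is numerically equivalent to a semiample $\Q$-divisor.
\end{theorem}

By Theorem~\ref{star}, the next result implies Theorem~\ref{norat}.

\begin{proposition}
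Under the hypotheses of Theorem~\ref{norat}, condition $(*)$ holds.
\end{proposition}

\begin{proof}
Fix $\lambda>0$. Refine the weight filtration of the mixed Hodge module $\overline\Phi$ by the decomposition by strict support. By Lemma~\ref{strata}(iii), this gives a finite filtration of $\cI$ by ideals, ending with $0$. Let $\cM'\subseteq\cM''$ be consecutive submodules, with ideals $\cI'\subseteq\cI''$ defining subschemes $Z'\supseteq Z''$ of $Z_\lambda$. It suffices to show that $N$ is semiample on $Z'$ if it is semiample on $Z''$.

The module $\cM=\cM''/\cM'$ is pure with strict support. Away from $Y$, multiplication by $\bar\delta$ identifies $\cJ=\cI''/\cI'$ with $F_\lambda\cM$. We may assume that $Z'\ne Z''$. Then $\cJ$ is a torsion free sheaf on an irreducible subvariety $S\subseteq Z'$, the projectivized support of $\cM$.

Let $\mathcal Q$ be the submodule of $\overline\Phi/\cM'$ supported on the cone over $Z'$. It contains $\bar\delta$, and $F_\lambda\mathcal Q^{\lambda-d}=(\cI/\cI')_d$ for $d>0$. By (V4), functions vanishing on this cone kill $\cI/\cI'$. In particular $Z'$ is reduced outside $Z_{<\lambda}$.

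\medskip\noindent
\emph{Case 1: $S\subseteq Z''$ as sets.} Choose a finite tuple $\sigma$ of global sections of $\cO_{\bZ_\lambda}/\cI''$, and local lifts $\sigma_i$. Since $\cI''$ kills $\cI/\cI'$, we have in $\sigma_+\mathcal Q$
$$\bar\delta e^{x\cdot\sigma_j}-\bar\delta e^{x\cdot\sigma_i}=x\cdot(\sigma_j-\sigma_i)\,\bar\delta e^{x\cdot\sigma}.$$
By Proposition~\ref{direct}(iii) and (iv), $\sigma_j-\sigma_i$ is a coboundary in $\cI/\cI'$. So there is a tuple of global sections of $\cO_{\bZ_\lambda}/\cI'$ which is finite on $\bZ_{<\lambda}$. Apply Lemma~\ref{rho} to the cone over $Z'$. High powers of the $\rho_l$ lift to $\cO_{\bZ_\lambda}/\cI'$, because its nilradical is supported on $\bZ_{<\lambda}$. Thus $N$ is semiample on $Z'$.

\medskip\noindent
\emph{Case 2: $S\not\subseteq Z''$.} Then $\cJ$ has rank one and embeds as an ideal of $\cO_S$. If $S$ lies over a point of $Y$, then $N|S$ is ample and we are done by Serre's theorems. Otherwise $S$ is birational to a subvariety of $\Sing Y$, so it is not uniruled. Every rational curve in $S$ is contracted in $Y$, and so has positive degree with respect to $N$.

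\smallskip\noindent
\emph{Subadjunction.} We argue as in Kawamata's subadjunction theorem. Choose a resolution $\mu\colon\tS\to S^\nu$ of the normalization of $S$, and a simple normal crossing divisor $D$, such that $\cM$ is a polarized variation of Hodge structure on the $\C^*$-bundle over $\tS-D$. This variation has an integral structure, as it is a subquotient of vanishing cycles. In local coordinates $t$ on $\tS$ and a fiber coordinate $p$, write $\bar\delta=e\otimes dt\wedge dp/p$. Then $e$ generates the smallest nonzero Hodge subbundle of a complex direct summand of the variation.

A polarized variation on $\C^*$ has flat Hodge filtration and finite monodromy, so $p^\lambda e$ is flat along the fibers. The Hodge norm of $p^\lambda e$ thus defines a metric on $\lambda N-K_{\tS}$ over $\tS-D$. By the theorems of Griffiths and Schmid,
$$\lambda N\sim_\Q K_{\tS}+\Delta+H,$$
where $\Delta$ is a $\Q$-divisor supported on $D$, and the Hodge metric extends to a semipositive singular metric on $H$ with zero Lelong numbers. In particular $H$ is nef.

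If $H$ is numerically trivial on a subvariety not contained in $D$, then it is torsion there. Indeed, the Hodge subbundle is then flat, and a rank one local subsystem of a polarized integral variation has finite monodromy \cite[4.2.8]{De}. Finally, Saito's description of the first Hodge piece of a pure Hodge module \cite{S4} gives $\cJ=\mu_*\cO_{\tS}(-\lfloor\Delta\rfloor)$. As $\cJ\subseteq\cO_S$, it follows that $\mu_*\Delta\ge0$ and that $\cJ$ is an ideal of $\cO_{S^\nu}$. Therefore
\begin{equation}\label{square}
\cO_{Z'}=\cO_{Z''}\times_{\cO_{S^\nu}/\cJ}\cO_{S^\nu}.
\end{equation}

\smallskip\noindent
\emph{$N$ is nef on $S$.} Let $A$ be any ample $\Q$-divisor on $S^\nu$. The divisor $H+\mu^*A$ is nef and big. Hence $\lambda N+A\sim_\Q K_{S^\nu}+\Delta_A$, where $\Delta_A\ge0$ and the pair is klt outside the preimage of $Z''$. By the cone theorem for arbitrary pairs \cite[Theorem 1.1]{Fu}, the closed cone of curves of $S^\nu$ is generated by its $(\lambda N+A)$-nonnegative part, classes from the non-lc locus, and rational curves. On each of these $\lambda N+A$ is nonnegative. As $A$ is arbitrary, $N$ is nef.

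\smallskip\noindent
\emph{The fibration.} Let $S'\to S^\nu$ be a terminal minimal model of $\tS$ over $S^\nu$ \cite{BCHM}. We may assume that there is a morphism $\psi\colon\tS\to S'$. Write $K_{\tS}=\psi^*K_{S'}+E$, with $E\ge0$ exceptional for $\psi$, and put $\Gamma=\Delta+E$. Then
\begin{equation}\label{adj}
\lambda N\sim_\Q\psi^*K_{S'}+H+\Gamma,
\end{equation}
and $\Gamma\ge0$ by the negativity lemma. A $K_{S'}$-negative rational curve is not contracted in $S$, so it has $N$-degree at least one. By the bound on the lengths of extremal rays, $L_k=K_{S'}+kN$ is nef for $k\ge2\dim S$. Also $K_{S'}$ is pseudo-effective, since $S$ is not uniruled \cite{BDPP}.

Fix $k>2\dim S$. By Theorem~\ref{GA}, there is a contraction $g\colon S'\to B$ such that $L_k$ is numerically the pullback of an ample class. Both $N$ and $K_{S'}$ are numerically trivial on the fibers. Put $\tilde g=g\psi$. By \eqref{adj}, $\Gamma$ does not dominate $B$, and $H$ is numerically trivial on a general fiber of $\tilde g$, hence torsion there. So is $\psi^*K_{S'}$, by abundance in numerical dimension zero, and therefore so is $N$.

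By flattening and Zariski's lemma, a nef divisor which is torsion on the general fiber becomes, on higher models, $\Q$-linearly equivalent to the pullback of a nef divisor on a resolution $\widetilde B$ of $B$. This applies to $H$, $N$ and $L_k$. The divisor on $\widetilde B$ corresponding to $L_k$ is big. By \eqref{adj}, so is the one corresponding to $N$. Thus $L_k$ and $L_k-K_{S'}$ are nef and abundant, with the same fibration. By Kawamata's base point free theorem for abundant divisors \cite[Theorem 6.1]{Ka}, $L_k$ is semiample. The same holds for $L_{k+1}$, which contracts the same curves. Hence $N\sim_\Q g^*N_B$, with $N_B$ nef and big.

\smallskip\noindent
\emph{Extension of sections.} The divisor $N+H$ comes from a nef and big divisor on $\widetilde B$. So on a suitable model $\tS$ we can write $N+H\sim_\Q\tilde g^*A+\Theta$, where $A$ is an ample $\Q$-divisor on $B$, $\Theta\ge0$, $\Delta+\Theta$ has simple normal crossings, and $\lfloor\Delta+\Theta\rfloor=\lfloor\Delta\rfloor$. Then
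\begin{equation}\label{ql}
K_{\tS}+\Delta+\Theta\sim_\Q\tilde g^*\big((\lambda+1)N_B-A\big).
\end{equation}
Since $\Delta=\Gamma-E$, the sheaf $\cJ'=\psi_*\cO_{\tS}(-\lfloor\Delta\rfloor)$ is an ideal of $\cO_{S'}$ whose zero set does not dominate $B$. Its direct image on $S^\nu$ is $\cJ$. Put $\mathfrak a=g_*\cJ'\subseteq\cO_B$. By \eqref{ql} and Koll\'ar's torsion freeness and vanishing theorems \cite[\S3]{Am}, the sheaf $R^1g_*\cJ'\subseteq R^1\tilde g_*\cO_{\tS}(-\lfloor\Delta\rfloor)$ is torsion free, and $H^1(B;\mathfrak a(mN_B))=0$ for all large divisible $m$. The first statement gives $g_*(\cO_{S'}/\cJ')=\cO_B/\mathfrak a$.

A section of $mN$ on $Z''$ therefore induces a section of $mN_B$ modulo $\mathfrak a$, and this extends to $B$. By \eqref{square}, every section of $mN$ on $Z''$ extends to $Z'$. Moreover $mN_B$ is globally generated modulo $\mathfrak a$.

By \eqref{ql}, $B$ is a quasi-log variety with quasi-log canonical class $(\lambda+1)N_B-A$, whose non-qlc subscheme is contained in the subscheme defined by $\mathfrak a$. By \cite[Theorem 5.1]{Am}, a nef Cartier divisor is semiample if it exceeds the quasi-log canonical class by an ample class and is globally generated on the non-qlc subscheme. So $N_B$ is semiample, and hence so is $N|S^\nu$.

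Let $\bar g\colon S^\nu\to\overline B$ be the contraction defined by $N$. The sections extended from $Z''$ have no common zero on the fibers of $\bar g$ which meet the zero set of $\cJ$. For large divisible $m$, the sections of $\cJ(mN)$ have no common zero on the other fibers. Thus $N$ is semiample on $Z'$.
\end{proof}

\end{document}
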